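\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The tree property and the limits of poset definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Day and Mutchnik proved that $\SOP_n$ is poset definable for every integer $n\geq 3$, and concluded that all of Shelah's classical dividing lines are straightly definable. We strengthen this conclusion by showing that all of them are poset definable. The missing case was the tree property. We define it by a poset of height three, the least possible height, answering a question of Garc\'ia and Mennuni.

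More generally, consider the properties given by a positive pattern whose inconsistency conditions are pairs. We show that every such property which implies the independence property is poset definable. We then construct one which is not poset definable, so that the hypothesis cannot be removed. In particular, straight definability is strictly more expressive than poset definability, even for these patterns.
\end{abstract}

\section{Introduction}

Many dividing lines in model theory are defined by forbidding a configuration of definable sets, and there are several proposals for what should count as a configuration. A \emph{straightly definable} property \citep{Sh00,Bai24} prescribes which sets of instances of a formula and its negation are consistent, and which are inconsistent. A \emph{poset definable} property \citep{GM22} asks for an interpretable partial order embedding a given poset. Every poset definable property is straightly definable. The difficulty in going back is that a pattern may leave the relationship between two sets undecided, while an embedding of posets decides every inclusion.

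\citet{GM22} observed that $\SOP$ is poset definable, and proved the same for $\OP$, $\IP$, $\TP_1$, $\TP_2$ and $\SOP_3$. This covers $\SOP_1$ and $\SOP_2$, which are now known to coincide with $\SOP_3$ \citep{Mut26,Che26}. \citet[Theorem 1]{DM26} added $\SOP_n$ for $n\geq 4$, and so showed that all of the classical properties are straightly definable. They left two questions on the scope of poset definability open, both going back to \citet[Questions 4.3 and 4.4]{GM22}. Is the tree property $\TP$ poset definable? Is every straightly definable property poset definable? They suggested that $\TP$ might be a counterexample to the second.

Our first main result is that $\TP$ is poset definable (Theorem \ref{tp}). Thus \emph{every one of $\OP$, $\IP$, $\TP$, $\TP_1$, $\TP_2$, $\SOP_n$ $(n\geq 1)$ and $\SOP$ is poset definable.} The proof applies to \emph{pairwise patterns} in general, meaning positive patterns whose inconsistency conditions have size two. Garc\'ia and Mennuni treated these under a maximality assumption, which in particular leaves no pair undecided. We use a variant of their poset, and decide the remaining pairs with auxiliary formulas. For $\TP$ these formulas come from instability. In the presence of $\IP$ they always exist, so every pairwise pattern implying $\IP$ gives a poset definable property (Theorem \ref{ip}).

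One would then like to remove the hypothesis on $\IP$. Our second main result, Theorem \ref{counter}, says that this is impossible: \emph{there is a pairwise pattern whose property is not poset definable.} This answers the second question negatively. The known obstruction to poset definability, failure in the generic poset \citep[Remark 1.2]{GM22}, does not apply here, because the generic poset exhibits every pairwise pattern. Instead we find two theories exhibiting the pattern, such that every poset common to them also occurs in a theory which omits it.

\subsection{Outline}

Section \ref{defs} gives the definitions, and shows that $\IP_k$ and $\FOP_k$ are positively straightly definable, another point left open by Day and Mutchnik. Section \ref{positive} contains the results on poset definability, and Section \ref{negative} the counterexample; they can be read independently. Section \ref{questions} lists what remains open, including the question of Day and Mutchnik on $\SOP_r$ for non-integer $r$, which we do not settle.

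\section{Definitions of patterning}\label{defs}

Theories are complete and have infinite models, and $\bbM$ denotes a monster model. Definable sets may use parameters, so finite disjoint unions of definable sets are definable. The \emph{height} of a poset is the supremum of the sizes of its chains. In a poset of finite height, the \emph{rank} of $s$ is the largest size of a chain strictly below $s$.

\begin{definition}
Let $\Sigma$ be a poset. A theory has $\Sigma$-$\SOP$ if there are a formula $\psi(x,y)$ and tuples $(d_s)_{s\in\Sigma}$ such that
\[\models\forall x(\psi(x,d_s)\to\psi(x,d_t))\iff s\leq t.\]
A property of theories is \emph{poset definable} if it is equivalent to $\Sigma$-$\SOP$ for some $\Sigma$.
\end{definition}

A theory has $\Sigma$-$\SOP$ exactly when $\Sigma$ embeds into a poset interpretable in $\bbM$ \citep[Section 1]{GM22}. By compactness, this depends only on the finite subposets of $\Sigma$.

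\begin{definition}
A \emph{positive pattern} $\calP=(J,\calC,\calI)$ consists of a countable set $J$ and two families $\calC,\calI$ of subsets of $J$, such that no member of $\calC$ contains a member of $\calI$. A theory \emph{exhibits} $\calP$ if there are $\varphi(x,y)$ and $(b_j)_{j\in J}$ such that $\{\varphi(x,b_j):j\in S\}$ is consistent for $S\in\calC$ and inconsistent for $S\in\calI$. The properties of theories arising in this way are \emph{positively straightly definable}. The pattern is \emph{pairwise} if every member of $\calI$ has size two.
\end{definition}

General straight definability also allows negated instances of $\varphi$; we will not need them. Up to degenerate cases, the properties given by pairwise patterns are the ``tree properties'' of \citet{GM22}.

We also use a version for a single relation of the trace definability of \citet{Wal25}.

\begin{definition}
A theory \emph{traces} a relation $R\subseteq X_0\times\dots\times X_k$ if there are a formula $\rho(x_0,\dots,x_k)$ and tuples $a_{t,i}$, for $t\leq k$ and $i\in X_t$, such that
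\[\models\rho(a_{0,i_0},\dots,a_{k,i_k})\iff (i_0,\dots,i_k)\in R.\]
\end{definition}

Traced relations are closed under Boolean combinations, by concatenating tuples, and under pulling back along maps into the $X_t$. Every theory traces equality. By compactness, an unstable theory traces every linear order, and a theory with $\IP$ traces every binary relation.

\begin{proposition}\label{trace}
Let $X_0,\dots,X_k$ be countable. Tracing a given $R\subseteq X_0\times\dots\times X_k$ is defined by a positive pattern with inconsistency conditions of size $k+1$. In particular, $\IP_k$ and $\FOP_k$ are positively straightly definable.
\end{proposition}

\begin{proof}
Let $J=\{(t,i):t\leq k,\ i\in X_t\}$. Put $\{(0,i_0),\dots,(k,i_k)\}$ in $\calC$ if $(i_0,\dots,i_k)\in R$, and in $\calI$ otherwise. If $\varphi$ exhibits this pattern, then $\exists x\bigwedge_{t\leq k}\varphi(x,y_t)$ traces $R$. If $\rho$ traces $R$, then the uniformly definable sets $\rho(x_0,\dots,x_k)\wedge x_t=a_{t,i}$ exhibit the pattern.

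By compactness, $\IP_k$ amounts to tracing the relation $(i_1,\dots,i_k)\in s$, where $s$ ranges over finite subsets of $\omega^k$. Likewise $\FOP_k$ amounts to tracing $i_k\leq f(i_1,\dots,i_{k-1})$, where $f\colon\omega^{k-1}\to\omega$ has finite support.
\end{proof}

For $\OP$ and $\IP$ this conclusion is due to \citet{Day25}. For larger $k$, \citet{DM26} and \citet{Kim26} describe these properties by patterns of higher arity. Since the generic poset has $\Sigma$-$\SOP$ for all $\Sigma$ but does not have $\IP_2$, Proposition \ref{trace} already separates straight definability from poset definability, using inconsistent triples. The substantial question is therefore the one about pairs.

\section{Defining $\TP$ with posets}\label{positive}

Fix a pairwise pattern $\calP=(J,\calC,\calI)$. Its \emph{membership relation} is $\{(C,j)\in\calC\times J:j\in C\}$, and its \emph{inconsistency relation} is $\{(i,j)\in J^2:\{i,j\}\in\calI\}$.

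\begin{definition}
The poset $\Sigma(\calP)$ has elements $\alpha_C$ for $C\in\calC$, and $\beta_j,\gamma_j$ for $j\in J$. Its only strict relations are
\[\alpha_C<\beta_j\iff j\in C,\qquad \beta_i<\gamma_j\iff\{i,j\}\in\calI,\qquad \alpha_C<\gamma_j\iff j\notin C.\]
\end{definition}

This is transitive because no member of $\calC$ contains a member of $\calI$.

\begin{lemma}\label{exact}
Suppose $T$ exhibits $\calP$ and traces its membership and inconsistency relations. Then there are formulas $\varphi(x,y)$ and $\iota(y,y')$, distinct tuples $(a_C)_{C\in\calC}$, and distinct tuples $(b_j)_{j\in J}$, such that:
\begin{enumerate}
\item $\models\varphi(a_C,b_j)$ if and only if $j\in C$;
\item $\models\iota(b_i,b_j)$ if and only if $\{i,j\}\in\calI$;
\item $\iota(y,y')\wedge\varphi(x,y)\wedge\varphi(x,y')$ is inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0$ and $(b_j)$ exhibit $\calP$, and let $a_C$ realize $\{\varphi_0(x,b_j):j\in C\}$. Lengthen these tuples by the witnesses for the two traced relations, and by one more entry to make them distinct. We then have formulas $\theta(x,y)$ and $\eta(y,y')$ satisfying (1) and (2), respectively. Take
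\[\varphi=\varphi_0\wedge\theta,\qquad \iota(y,y')=\eta(y,y')\wedge\neg\exists x(\varphi(x,y)\wedge\varphi(x,y')).\qedhere\]
\end{proof}

\begin{theorem}\label{general}
A theory has $\Sigma(\calP)$-$\SOP$ if and only if it exhibits $\calP$ and traces the membership and inconsistency relations of $\calP$.
\end{theorem}

\begin{proof}
Suppose $\Sigma(\calP)$ is a subposet of an interpretable poset $D$. The order of $D$ traces both relations. Consider the uniformly definable sets
\[S_j=\{x\in D:x\leq\beta_j\text{ and }x\not\leq\gamma_j\}.\]
If $j\in C$, then $\alpha_C\in S_j$. If $\{i,j\}\in\calI$ and $x\in S_i$, then $x\leq\beta_i<\gamma_j$, so $x\notin S_j$. Thus the preimages of the $S_j$ in the home sort exhibit $\calP$.

Conversely, take $\varphi,\iota,a_C,b_j$ from Lemma \ref{exact}. On $(\bbM^{|x|}\times\{0\})\cup(\bbM^{|y|}\times\{1,2\})$, let the only strict relations be
\begin{align*}
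(a,0)<(b,1)&\iff\models\varphi(a,b),\\
(b,1)<(b',2)&\iff\models\iota(b,b'),\\
(a,0)<(b',2)&\iff\models\neg\varphi(a,b').
\end{align*}
By (3) this is a definable partial order. By (1) and (2), the map $\alpha_C\mapsto(a_C,0)$, $\beta_j\mapsto(b_j,1)$, $\gamma_j\mapsto(b_j,2)$ is an embedding.
\end{proof}

The tree property can always be witnessed with $2$-inconsistency \citep[III.7]{Sh90}. So it is given by the pairwise pattern on $J=\omega^{<\omega}$ whose consistency conditions are the sets $C_\nu=\{\eta:\eta\trianglelefteq\nu\}$ for $\nu\in J$, and whose inconsistency conditions are the pairs of distinct siblings. The associated poset $\Sigma_{\TP}$ consists of three copies of $\omega^{<\omega}$, with
\begin{align*}
\alpha_\nu<\beta_\eta&\iff\eta\trianglelefteq\nu,\\
\beta_\eta<\gamma_{\eta'}&\iff\eta,\eta'\text{ are distinct siblings},\\
\alpha_\nu<\gamma_\eta&\iff\eta\ntrianglelefteq\nu.
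\end{align*}

\begin{theorem}\label{tp}
A theory has $\TP$ if and only if it has $\Sigma_{\TP}$-$\SOP$. No poset of height less than three defines $\TP$.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, for the first assertion we must show that a theory $T$ with $\TP$ traces both relations. Two nodes are distinct siblings when they are unequal and have equal parents (give the root a dummy parent). So every theory traces the inconsistency relation.

For membership, choose closed intervals $[l_\eta,r_\eta]\subseteq\mathbb{Q}$ with $l_\eta<r_\eta$, so that the intervals of the children of $\eta$ are pairwise disjoint and lie in $(l_\eta,r_\eta)$. Then
\[\eta\trianglelefteq\nu\iff l_\eta\leq l_\nu\leq r_\eta.\]
Since stable theories are simple, $T$ is unstable. It therefore traces the order of $\mathbb{Q}$, and hence the membership relation.

Finally, let $\Sigma$ have height at most two. The random graph traces the order between the two ranks of $\Sigma$. Any definable relation from one set to a disjoint set is a strict partial order, so the random graph has $\Sigma$-$\SOP$. But its theory is simple.
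\end{proof}

For properties implying $\IP$ we obtain an exact correspondence.

\begin{theorem}\label{ip}
Let $P$ be a property of theories which implies $\IP$. Then $P$ is defined by a pairwise pattern if and only if it is equivalent to $\Sigma$-$\SOP$ for a poset $\Sigma$ of height at most three.
\end{theorem}

\begin{proof}
A theory with $\IP$ traces every binary relation, so the forward direction follows from Theorem \ref{general}.

For the converse we may take $\Sigma$ countable. Let $\Sigma^i$ be its set of elements of rank $i$. Define a pairwise pattern $\calP$ on $J=\Sigma^0\cup\Sigma^2$ as follows. For each $s\in\Sigma^1$, the set $C_s$ of elements of $J$ comparable to $s$ is a consistency condition. The inconsistency conditions are the incomparable pairs with one element in $\Sigma^0$ and one in $\Sigma^2$. We claim that $T$ has $\Sigma$-$\SOP$ if and only if it exhibits $\calP$ and traces the order of $\Sigma$.

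If $\Sigma$ lies in an interpretable poset, its order is traced, and the sets $\{x:x>j\}$ for $j\in\Sigma^0$ and $\{x:x<j\}$ for $j\in\Sigma^2$ exhibit $\calP$. In the other direction Lemma \ref{exact} applies. Put $(b,0)<(a,1)$ and $(a,1)<(b,2)$ when $\varphi(a,b)$ holds, and put $(b,0)<(b',2)$ when $\iota(b,b')$ fails. This is a definable partial order. We embed $\Sigma$ by sending $j\in\Sigma^i$ to $(b_j,i)$ for $i=0,2$, and $s\in\Sigma^1$ to $(a_{C_s},1)$, adding an entry to keep the latter images distinct.

By Proposition \ref{trace}, $\Sigma$-$\SOP$ is therefore the conjunction of two properties given by pairwise patterns. The disjoint union of these patterns defines it.
\end{proof}

\begin{remark}
\citet{GM22} call a pairwise pattern \emph{maximal} if every pair outside $\calI$ lies in a member of $\calC$; for all $C\in\calC$ and $j\notin C$, some $i\in C$ has $\{i,j\}\in\calI$; and every index lies in at least two members of $\calI$. If $\varphi$ exhibits such a pattern, then $\varphi(x,y)$ and $\exists x(\varphi(x,y)\wedge\varphi(x,y'))$, together with equality, trace the two relations. So Theorem \ref{general} recovers their theorem on maximal patterns, with posets of height three in place of four.

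They also ask whether $\TP$ is defined by a maximal pattern. It is. Let $\mathcal{D}$ consist of the sets $C_\nu$ and the non-sibling pairs in $\omega^{<\omega}$. Add a new index $j_D$ for each $D\in\mathcal{D}$. Declare each $D\cup\{j_D\}$ consistent, and declare inconsistent every pair contained in none of these sets. This pattern is maximal and implies $\TP$.

Conversely, given $\TP$, apply Lemma \ref{exact} to the usual pattern, and let $W=\{(b,b'):\ \models\neg\iota(b,b')\wedge\neg\iota(b',b)\}$. To the node $\eta$ assign the set
\[\varphi(\bbM,b_\eta)\ \sqcup\ \{(b,b')\in W:b_\eta\in\{b,b'\}\}.\]
To $j_D$ assign $\{a_D\}$ if $D$ is some $C_\nu$, and otherwise $\{(b_\eta,b_{\eta'})\}$, where $D=\{\eta,\eta'\}$. Siblings receive disjoint sets, and the point assigned to $j_D$ lies in exactly the sets indexed by $D\cup\{j_D\}$, as required.
\end{remark}

\section{A pairwise pattern which no poset defines}\label{negative}

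There are finite $n$-regular graphs of arbitrarily large girth \citep{ES63}. Choose finite graphs
\[A_3,\ B_3,\ A_4,\ B_4,\ \dots\]
in this order, so that $A_n$ and $B_n$ are $n$-regular, and each graph has girth greater than $\max(8,2^t)$, where $t$ is the total number of vertices in the graphs preceding it. Let $A=\bigsqcup_nA_n$ and $B=\bigsqcup_nB_n$. The vertices of $A_n$ and $B_n$ have \emph{level} $n$.

Let $H_n$ be the graph on $A_n\times B_n$ in which two vertices are adjacent when they are adjacent in both coordinates. It is $n^2$-regular.

\begin{definition}
The pairwise pattern $\calP^*$ has index set $\bigsqcup_nH_n$. Its consistency conditions are the neighborhoods of vertices. Its inconsistency conditions are the pairs of vertices of the same $H_n$ which are at distance greater than $2$ in both coordinates.
\end{definition}

\begin{theorem}\label{counter}
The property of exhibiting $\calP^*$ is not poset definable.
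\end{theorem}

Both $\Th(A)$ and $\Th(B)$ exhibit $\calP^*$: take $\varphi$ to be adjacency, and $b_u$ the appropriate coordinate of $u$. We will show that a poset occurring in both theories can be described using equality alone, because $A$ looks like a forest at every scale at which $B$ is complicated, and conversely. We will then show that every such poset occurs in a theory of generic functions, and that these theories omit $\calP^*$.

\subsection{Coding by equality}

The following is a version of the equality-based labeling schemes studied by \citet{HWZ22}.

\begin{definition}
A \emph{$k$-labeling} of a pair of sets $X,Y$ assigns a tuple $(z_1,\dots,z_k)$ of labels to each $z\in X\sqcup Y$. Its \emph{equality type} is the function
\[\eps(x,y)=\{(i,j):x_i=y_j\}\]
on $X\times Y$, and its \emph{cells} are the fibers of $\eps$. A function $F$ is \emph{$k$-coded} on $D\subseteq X\times Y$ if there are a $k$-labeling and a function $h$, the \emph{decoder}, with $F=h\circ\eps$ on $D$.
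\end{definition}

Concatenating labelings codes several functions at once. We will also use the following observations.
\begin{enumerate}
\item[(a)] A function of $x$ alone with at most $q$ values is $q$-coded. Label $x$ by its value, repeated, and $y$ by a list of all values. The same holds for functions of $y$.
\item[(b)] If $F$ is $c$-coded on the intersection of $D$ with each cell of a $k$-labeling, then it is $(k+2^{k^2}c)$-coded on $D$.
\item[(c)] Suppose $X=\bigsqcup_tX_t$, $Y=\bigsqcup_tY_t$ and $D\subseteq\bigcup_tX_t\times Y_t$. If a $\{0,1\}$-valued $F$ is $c$-coded on each $D\cap(X_t\times Y_t)$, then it is $c'$-coded on $D$, where $c'$ depends only on $c$. Indeed there are boundedly many decoders, and by (a) we can record which one to use.
\end{enumerate}

An \emph{$r$-distance} in a graph $G$ is a function $\min(r,d_G(f(x),g(y)))$, where $f\colon X\to G$ and $g\colon Y\to G$.
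\begin{enumerate}
\item[(d)] If $G$ has girth greater than $r|X||Y|$, every $r$-distance in $G$ is $r$-coded.
\end{enumerate}
To see this, take the images of $f$ and $g$, together with one shortest path for each pair $f(x),g(y)$ at distance less than $r$. This subgraph has too few edges to contain a cycle, and gives the same $r$-distance. Root its components. Label each vertex by its $i$th ancestors for $0\leq i<r$, regarding a root as its own parent. A distance less than $r$ is then the least $i+j$ for which the $i$th ancestor of one vertex is the $j$th ancestor of the other.

We need a standard lemma on representative sets \citep{Mon85}.

\begin{lemma}\label{rep}
Every family of sets of size at most $k$ has a subfamily of size at most $(k+1)^\ell$ with this property: any set of size at most $\ell$ which is disjoint from a member of the family is disjoint from a member of the subfamily.
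\end{lemma}

\begin{proof}
If the family is nonempty, choose a member $S$. If $\ell>0$, then for each $p\in S$ add the subfamily obtained by induction, with $\ell-1$, from the members omitting $p$.
\end{proof}

The next lemma lets us test coding on small samples. It is essential that $c'$ does not depend on the number of colors.

\begin{lemma}\label{sample}
For all $k,c$ there is $c'$ such that the following holds, with $s=(k+1)^k$. Let $D$ be a union of cells of a $k$-labeling of $X,Y$, and color each of $X,Y$ with at most $q$ colors. Let $F\colon D\to\{0,1\}$ be determined by $\eps(x,y)$ and the colors of $x$ and $y$. If $F$ is $c$-coded on $D\cap(X_0\times Y_0)$ whenever $|X_0|,|Y_0|\leq sq$, then $F$ is $c'$-coded on $D$.
\end{lemma}

\begin{proof}
By (b), assume $D$ is a single cell $\{\eps=e\}$. Call $(x_i)_{(i,j)\in e}$ the key of $x$, and $(y_j)_{(i,j)\in e}$ the key of $y$. The two members of a pair in $D$ have equal keys, so by (c) we may assume all keys are equal. Discard the elements which occur in no pair of $D$.

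Let $x^\circ$ be the set of labels $x_i$ with $i$ outside the domain of $e$, and $y^\circ$ the set of labels $y_j$ with $j$ outside the range of $e$. Every element occurs in a pair of $D$. So these sets avoid the labels of the key, and the equalities between key positions are exactly those in $e$. Hence
\[(x,y)\in D\iff x^\circ\cap y^\circ=\emptyset.\]

Apply Lemma \ref{rep} to the sets $z^\circ$ in each nonempty color class of $X$ and of $Y$. This gives a list of $s$ representatives for each class, allowing repetitions. Let $X_0,Y_0$ be the sets of all representatives, and fix a $c$-labeling coding $F$ on $D\cap(X_0\times Y_0)$.

Given $(x,y)\in D$, some representative $x'$ of the color of $x$ has $(x',y)\in D$. Then some representative $y'$ of the color of $y$ has $(x',y')\in D$. Any such pair satisfies $F(x',y')=F(x,y)$. Now label each element by the original labels and the $c$-labels of all representatives of its color. The resulting equality type determines which pairs of these representatives lie in $D$, and the value of $F$ on those which do. So it determines $F(x,y)$, using $s(k+c)$ labels.
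\end{proof}

We now use the difference in scale between $A$ and $B$.

\begin{lemma}\label{scales}
For all $k,r,m$ there is $c$ such that the following holds. Let $X,Y$ be finite, and let $D$ be a union of cells of a $k$-labeling with equality type $\eps$. Suppose $F\colon D\to\{0,1\}$ is determined by $\eps$ together with $k$ many $r$-distances in $B$. Suppose it is also determined by $\eps$ together with $m$ many $r$-distances in $A$. Then $F$ is $c$-coded on $D$.
\end{lemma}

\begin{proof}
We induct on $m$, for all $k$ at once. The case $m=0$ is immediate. Below, ``bounded'' and ``large'' refer only to $k,r,m$. Note that the hypotheses pass to subsets of $X$ and $Y$, and to longer labelings.

Let the distances in $A$ be given by $f_i,g_i$ for $1\leq i\leq m$. Add the levels of the $f_i(x)$ and $g_i(y)$ to the labeling. By (b), assume $D$ is a single cell. If for some $i$ the levels of $f_i(x)$ and $g_i(y)$ differ on $D$, then the $i$th distance is constant on $D$, and induction applies. Otherwise, by (c), we may assume that $f_i$ and $g_i$ take values in a single $A_{n_i}$ for each $i$. Say $n=n_1$ is the largest of these levels. If $n$ is bounded we are done by (a), so assume $n$ is large.

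Let $a=|A_n|$, and let $t$ be the number of vertices in the graphs preceding $A_n$. Both are large, and $a>t$. We shrink $X$ and $Y$ twice.

First, color $x$ by $(f_i(x))_i$ and $y$ by $(g_i(y))_i$. This uses at most $a^m$ colors, which together with the equality type determine $F$. By Lemma \ref{sample}, it suffices to treat the case
\[|X|,|Y|\leq s_1a^m,\]
where $s_1$ is bounded.

Second, since $n$ is large, we now have $r|X||Y|<2^a$, which is less than the girth of $B'=\bigsqcup_{n'\geq n}B_{n'}$. Each element of $X\sqcup Y$ has $k$ associated vertices in $B$. Color it by the list of these vertices, replacing those in $B'$ by a single symbol $*$. This uses at most $(t+1)^k$ colors. The colors determine each distance which involves a vertex outside $B'$. By (d), the remaining distances are determined by boundedly many additional labels. So by Lemma \ref{sample} again, it suffices to treat the case
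\[|X|,|Y|\leq s_2(t+1)^k,\]
where $s_2$ is bounded.

Since $n$ is large, we now have $r|X||Y|<2^t$, which is less than the girth of $A_n$. By (d), the distance given by $f_1,g_1$ is $r$-coded. Add these labels and apply the inductive hypothesis to the other $m-1$ distances.
\end{proof}

\begin{proposition}\label{coded}
If $\Th(A)$ and $\Th(B)$ both have $\Sigma$-$\SOP$, then the characteristic function of $\leq$ is $c$-coded on $\Sigma\times\Sigma$ for some $c$.
\end{proposition}

\begin{proof}
Let $A^*$ be an $\aleph_1$-saturated elementary extension of $A$. Vertices of $A$ have finite degree, so they acquire no new neighbors. For each $\ell$, only finitely many vertices of $A$ have degree at most $\ell$ or lie on a cycle of length at most $\ell$. Thus $A^*\setminus A$ is a forest with all degrees infinite, and by saturation it has infinitely many components. The finite partial isometries of this forest form a back-and-forth system. By compactness, every formula is therefore equivalent in $A$ to a Boolean combination of formulas $d(z,z')\leq\ell$ and $z=v$, where $z,z'$ are single variables and $v\in A$. The same holds for $B$.

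Apply this to $\forall x(\psi(x,y)\to\psi(x,y'))$, where $\psi$ witnesses $\Sigma$-$\SOP$ in $\Th(A)$ or in $\Th(B)$. The conditions involving only $y$, or only $y'$, are coded by (a). The others are determined by $r$-distances, for a fixed $r$. Every finite $\Sigma'\subseteq\Sigma$ is realized in $A$ itself and in $B$ itself. So Lemma \ref{scales} shows that $\leq$ is $c$-coded on $\Sigma'\times\Sigma'$, with $c$ independent of $\Sigma'$. There are finitely many decoders, so one works for all finite $\Sigma'$. Compactness then gives a labeling of all of $\Sigma$.
\end{proof}

\subsection{Generic functions}

\begin{fact}[\citealp{Win75}; see also \citealp{Jer20}]\label{winkler}
Let $\calL$ be a finite language of function symbols. Every $\calL$-structure embeds into a structure $M$ which is existentially closed among all $\calL$-structures, and the theory of any such $M$ eliminates quantifiers.
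\end{fact}

We call such an $M$ a \emph{generic algebra}. A formula which codes the order of $\Sigma$ need not be transitive outside $\Sigma$. Generic functions let us repair this.

\begin{proposition}\label{realize}
If the order of $\Sigma$ is $c$-coded for some $c$, then the theory of some generic algebra has $\Sigma$-$\SOP$.
\end{proposition}

\begin{proof}
Assume $\Sigma\neq\emptyset$, and concatenate the two tuples of labels of each element. By antisymmetry, distinct elements receive distinct tuples. So we may suppose $\Sigma\subseteq\Omega^k$ for an infinite set $\Omega$, and that the order of $\Sigma$ is given by a Boolean combination $\theta(x,y)$ of equations $x_i=y_j$. As the theory of an infinite set is stable, $\Sigma$ has some finite height $h$.

Use Lemma \ref{rep} to choose functions $F_{I,j}\colon\Omega^k\to\Sigma$, for $I\subseteq\{1,\dots,k\}$ and $j<(k+1)^{2k}$, with the following property for all $w\in\Omega^k$ and all sets $Z$ of size at most $2k$:
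\begin{quote}
If some element of $\Sigma$ agrees with $w$ on $I$ and has all its other entries outside $Z$, then so does some $F_{I,j}(w)$.
\end{quote}
Unneeded values are arbitrary elements of $\Sigma$. Equip $\Omega$ with the coordinate functions of the $F_{I,j}$, and embed it in a generic algebra $M$. Fix $o\in\Omega$. Let $R(y,y')$ be the conjunction of the formulas
\[\theta(F_{I,j}(w),y)\to\theta(F_{I,j}(w),y')\]
over all $I,j$ and all $k$-tuples $w$ formed from $o$ and the variables in $y,y'$. We claim:
\begin{enumerate}
\item[(i)] if $s\leq t$ in $\Sigma$, then $R(s,t)$;
\item[(ii)] if $s\in\Sigma$ and $b,b'\in M^k$ satisfy $\theta(s,b)$ and $R(b,b')$, then $\theta(s,b')$.
\end{enumerate}
In (i), each $F_{I,j}(w)$ lies in $\Sigma$, so the claim follows from transitivity in $\Sigma$.

For (ii), let $Z$ be the set of entries of $b,b'$, and let $I=\{i:s_i\in Z\}$. Put $w_i=s_i$ for $i\in I$, and $w_i=o$ otherwise. Then $w\in\Omega^k$, and $w$ is one of the tuples used in $R(b,b')$. Some $s'=F_{I,j}(w)$ agrees with $s$ on $I$ and avoids $Z$ elsewhere. So $s'$ and $s$ satisfy the same equations with the entries of $b$ and $b'$. Hence $\theta(s',b)$ holds, then $\theta(s',b')$, and then $\theta(s,b')$.

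On $M^k\times\{0,\dots,h-1\}$, put $(b,i)<(b',i')$ when $i<i'$ and there is an $R$-walk of length $i'-i$ from $b$ to $b'$. This is a definable strict partial order. Send $s\in\Sigma$ to $(s,\operatorname{rank}s)$. By (i), including its case $s=t$, this map preserves $<$. Conversely, suppose there is an $R$-walk from $s$ to $t$. Starting from $\theta(s,s)$ and applying (ii) along the walk gives $\theta(s,t)$. So the map is an embedding.
\end{proof}

It remains to see that generic algebras omit $\calP^*$. The last step of the proof is the usual free amalgamation for these theories, as in \citet{Jer20} and \citet{KR18}. The work is in finding an inconsistent pair to which it applies.

\begin{proposition}\label{omit}
If $M$ is a generic algebra, then $\Th(M)$ does not exhibit $\calP^*$.
\end{proposition}

\begin{proof}
Suppose $\varphi(x,y)$ exhibits $\calP^*$. We may take $\varphi$ to be without parameters, and by Fact \ref{winkler} quantifier-free. Let $\Theta$ consist of the variables $x,y$ and all subterms of terms in $\varphi$. The \emph{diagram} of a pair of tuples $(a,b)$ is the equivalence relation on $\Theta$ of having equal values at $(a,b)$. It determines whether $\varphi(a,b)$ holds. Let $k=|\Theta|$, let $p$ be the number of equivalence relations on $\Theta$, and set
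\[\eta=\frac1{4k^2},\qquad\delta=\frac{\eta^k}{2^{k+1}p}.\]
Fix $n$ with $\delta n^2>4n$, and let $N=|H_n|$. In $M$, choose $(b_u)_{u\in H_n}$ exhibiting the finite part of $\calP^*$ on $H_n$. Choose $(a_v)_{v\in H_n}$ with $\varphi(a_v,b_u)$ whenever $v,u$ are adjacent.

Some diagram $\Delta$ is that of $(a_v,b_u)$ for at least $Nn^2/p$ adjacent ordered pairs $(v,u)$. Let $U_v$ be the set of neighbors $u$ of $v$ giving this diagram. The quotient $V=\Theta/\Delta$ is a partial algebra, with $f([t_1],\dots,[t_m])=[f(t_1,\dots,t_m)]$ whenever the latter term is in $\Theta$. For $u\in U_v$, evaluation at $(a_v,b_u)$ is an injective homomorphism $h_{vu}\colon V\to M$. Let $Q\subseteq V$ be the closure of the classes of the variables $y$ under the partial operations. Then $\lambda_u=h_{vu}|_Q$ depends only on $u$.

\medskip\noindent\emph{Step 1: finding an inconsistent pair.} For each $v$, choose $L_v\subseteq Q$ maximal such that $\lambda_u|_{L_v}$ is the same for all $u$ in some set $U'_v\subseteq U_v$ of size at least $\eta^{|L_v|}|U_v|$. By maximality,
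\begin{equation}\label{spread}
|\{u\in U'_v:\lambda_u(q)=e\}|\leq\eta|U'_v|\qquad\text{for all }q\in Q\setminus L_v,\ e\in M.
\end{equation}
We have $\sum_v|U'_v|\geq\eta^kNn^2/p$. So for some $L\subseteq Q$, the vertices with $L_v=L$ contribute at least $2\delta Nn^2$ to this sum. Call $v$ \emph{good} if $L_v=L$ and $|U'_v|\geq\delta n^2$. The good vertices contribute at least $\delta Nn^2$. Hence some $u$ belongs to $U'_v$ for at least $\delta n^2>4n$ good $v$.

Among the neighbors of any vertex of $H_n$, at most $2n$ share a coordinate with a given one. So there are good $v,v'$, differing in both coordinates, with $u\in U'_v\cap U'_{v'}$. Now choose $w\in U'_v$ and then $w'\in U'_{v'}$, each differing from $u$ in both coordinates, such that
\begin{equation}\label{apart}
\lambda_w(Q\setminus L)\cap\lambda_u(Q)=\emptyset,\qquad\lambda_{w'}(Q\setminus L)\cap\lambda_w(Q)=\emptyset.
\end{equation}
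Both choices are possible. The condition on coordinates excludes fewer than half of the candidates, and by \eqref{spread} the condition in \eqref{apart} excludes at most a fraction $k^2\eta=1/4$.

In each coordinate, $w,v,u,v',w'$ is a non-backtracking walk of length four in a graph of girth greater than $8$. Its ends are thus at distance four. So $\varphi(x,b_w)\wedge\varphi(x,b_{w'})$ is inconsistent.

\medskip\noindent\emph{Step 2: realizing the pair.} The maps $\lambda_w,\lambda_u,\lambda_{w'}$ agree on $L$. Let $K\subseteq V$ be the closure of $L$ together with the classes of the variables $x$. The homomorphisms $h_{vu}$ and $h_{vw}$ agree on these generators, and hence on $K$. By \eqref{apart} they differ at every point of $Q\setminus L$. Therefore $K\cap Q=L$.

Let $M'$ be the disjoint union of $M$, one copy of $K\setminus L$, and two copies of $V\setminus(K\cup Q)$. Let $g,g'\colon V\to M'$ extend $\lambda_w,\lambda_{w'}$, respectively, using the common copy of $K\setminus L$ and separate copies of $V\setminus(K\cup Q)$. These maps are injective and agree on $K$, and the preimage of $M$ under each is $Q$. By \eqref{apart} and injectivity of $\lambda_w$, we have $g(s)=g'(t)$ only when $s=t\in K$.

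Extend the operations of $M$ to $M'$ so that $g$ and $g'$ are homomorphisms, choosing all other values arbitrarily. These requirements do not conflict. A requirement whose arguments lie in $M$ comes from a tuple in $Q$, and already holds because $Q$ is closed and $\lambda_w,\lambda_{w'}$ are homomorphisms. Requirements from $g$ and $g'$ with the same arguments come from one tuple in $K$, and agree because $K$ is closed.

Let $a$ be the common image of the variables $x$ under $g$ and $g'$. Both $(a,b_w)$ and $(a,b_{w'})$ have diagram $\Delta$, so $M'\models\varphi(a,b_w)\wedge\varphi(a,b_{w'})$. Since $M$ is existentially closed, this contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that exhibiting $\calP^*$ is equivalent to $\Sigma$-$\SOP$. Then $\Th(A)$ and $\Th(B)$ have $\Sigma$-$\SOP$. By Propositions \ref{coded} and \ref{realize}, so does the theory of some generic algebra. That theory then exhibits $\calP^*$, contradicting Proposition \ref{omit}.
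\end{proof}

\section{Open Questions}\label{questions}

The proof of Theorem \ref{counter} relies on coding by equality, which cannot describe an infinite linear order. This leaves room between Theorems \ref{ip} and \ref{counter}.

\begin{question}
If the property given by a pairwise pattern implies instability, must it be poset definable?
\end{question}

Our positive results also use the absence of negated instances.

\begin{question}
Let $P$ imply $\IP$ and be defined by a straight pattern, not necessarily positive, whose inconsistency conditions have size two. Must $P$ be poset definable?
\end{question}

Finally, \citet{DM26} ask whether the properties $\SOP_r$ of \citet{Mut25} are straightly definable, or poset definable, for non-integer $r$. Our methods do not decide this for any non-integer $r>3$.

\end{document}
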